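\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\ep}{\varepsilon}
\newcommand{\inp}[2]{\langle #1,#2\rangle}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the endpoint eigenfunction bound]
{A Short Proof of the Endpoint Eigenfunction Bound for the Hermite Operator in Two Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Hermite operator, spectral projection, damped oscillatory integral}
\subjclass[2020]{42B99 (primary); 42C10 (secondary)}

\begin{abstract}
We give a short proof of the sharp $L^2(\R^2)\to L^{10/3}(\R^2)$ bound for the Hermite spectral projection $\Pi_\lambda$, a theorem of Jeong--Lee--Ryu and, independently, Xie--Zhang. As in their proofs, the task is to sum the annular estimates of Koch--Tataru without a logarithmic loss. We do this by applying the $TT^*$ argument to the gradient of an eigenfunction. The resulting kernel $\nabla_x\cdot\nabla_y\Pi_\lambda(x,y)$ is an oscillatory integral whose amplitude vanishes at the degenerate stationary points, and one integration by parts gives the bound we need. With one further estimate, the argument also proves the endpoint bound in every dimension $d\ge3$.
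\end{abstract}

\maketitle

\section{Introduction}

The Hermite operator $H=-\Delta+|x|^2$ on $\R^d$ is diagonalized by the Hermite functions $h_\alpha$, $\alpha\in\N_0^d$. They are real, form an orthonormal basis of $L^2(\R^d)$, and satisfy $Hh_\alpha=(2|\alpha|+d)h_\alpha$. For $\lambda\in2\N_0+d$, the orthogonal projection $\Pi_\lambda$ onto the $\lambda$-eigenspace thus has the kernel
\[
 \Pi_\lambda(x,y)=\sum_{2|\alpha|+d=\lambda}h_\alpha(x)h_\alpha(y).
\]

\subsection{Background and the main result}
After work of Thangavelu \cite{Th93} and Karadzhov \cite{K94}, Koch and Tataru \cite{KT05} found the order of magnitude of $\|\Pi_\lambda\|_{2\to q}$ for every $q\in[2,\infty]$ other than
\[
 q_e=\frac{2(d+3)}{d+1}.
\]
At $q=q_e$ their estimates give $\lambda^{-1/(2(d+3))}(\log\lambda)^{1/q_e}$. The logarithm is necessary for $d=1$, and they expected it to be removable for $d\ge2$. Jeong, Lee and Ryu confirmed this for $d\ge3$ in \cite{JLR24}. The planar case was settled in 2026 by the same authors \cite{JLR26} and, independently, by Xie and Zhang \cite{XZ26}.

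\begin{thm}[\cite{JLR26,XZ26}]\label{thm:main}
There is a constant $C$ such that, for all $\lambda\in2\N_0+2$,
\[
 \|\Pi_\lambda\|_{L^2(\R^2)\to L^{10/3}(\R^2)}\le C\lambda^{-\frac1{10}}.
\]
\end{thm}

The proof in \cite{JLR26} decomposes the kernel of $\Pi_\lambda$ recursively in space and time near its caustic, and sums the pieces by almost orthogonality. The proof in \cite{XZ26} separates variables in polar coordinates. It treats the non-glancing modes by Liouville--Green asymptotics, exponential sums and a weighted $TT^*$ argument, and the glancing and forbidden modes by separate arguments. Both proofs use the local estimates of \cite{KT05}.

The purpose of this paper is to deduce Theorem \ref{thm:main} from the same local estimates and one elementary pointwise bound.

\subsection{Annular localization and the gradient kernel}
Each eigenspace is a finite-dimensional space of Schwartz functions, so we may assume $\lambda\ge64$. Put
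\[
 m(x)=1-\lambda^{-1}|x|^2,\qquad \mu_*=16\lambda^{-\frac23}.
\]
The letters $\mu,\mu'$ always denote elements of $2^{-\N_0}\cap[\mu_*,1]$. For $k=1,2,3$, let
\[
 A^k_\mu=\{x:2^{-k}\mu\le m(x)\le2^k\mu\},\qquad E=\{x:m(x)\le\mu_*\}.
\]
The sets $A^1_\mu$ and $E$ cover $\R^d$. Koch and Tataru proved that, for $d\ge 2$ and $u=\Pi_\lambda u$,
\begin{align}
 \label{KT2}
 \|u\|_{L^2(A^3_\mu)}&\lesssim\mu^{\frac14}\|u\|_2,\\
 \label{KTq}
 \|u\|_{L^{q_e}(A^3_\mu)}+\|u\|_{L^{q_e}(E)}&\lesssim\lambda^{-\frac1{2(d+3)}}\|u\|_2 .
\end{align}
These are the cases $p=2$ and $p=q_e$ of \cite[Theorem 3(a)]{KT05}. (The eigenvalue is called $\lambda^2$ there. Each of $A^3_\mu$ and $E$ is covered by boundedly many of the regions $D^{int}_j$, $D^{bd}$, $D^{ext}$ of that paper.) Apart from textbook facts, \eqref{KT2} and \eqref{KTq} are the only results we use without proof.

There are about $\log\lambda$ values of $\mu$, so summing \eqref{KTq} loses a logarithm. To avoid the loss one has to show that distant annuli interact weakly. We measure their interaction by the \emph{gradient kernel}
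\[
 G_\lambda(x,y)=\sum_{j=1}^d\partial_{x_j}\partial_{y_j}\Pi_\lambda(x,y)
 =\sum_{2|\alpha|+d=\lambda}\inp{\nabla h_\alpha(x)}{\nabla h_\alpha(y)}.
\]

\begin{thm}\label{thm:kernel}
Let $d=2$. If $\lambda^{-2/3}\le m(y)\le m(x)/32$, then
\[
 |G_\lambda(x,y)|\le C\lambda^{\frac12}\,m(y)^{\frac14}
\]
with an absolute constant $C$.
\end{thm}

\subsection{Strategy of the proof}
We follow the scheme of \cite{JLR24}, which sums over annuli by proving that a $TT^*$ operator from the annulus of scale $\mu'$ to that of scale $\mu$ gains a power of $\mu'/\mu$. Our change is in the choice of $T$.

\medskip\noindent
\emph{The degenerate stationary points.}
By Mehler's formula, $\Pi_\lambda(\sqrt\lambda x,\sqrt\lambda y)$ is an oscillatory integral in $t$ with phase $\lambda\cP$, where
\[
 \cP(t)=\cP(x,y,t)=\frac t2+\frac{(|x|^2+|y|^2)\cos t-2\inp xy}{2\sin t}.
\]
As in \cite{JLR24,JLR26}, we differentiate and complete the square:
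\begin{equation}\label{dP}
 \cP'(t)=\frac{\cD-v(t)^2}{2\sin^2t},
\end{equation}
where
\[
 v(t)=\cos t-\inp xy,\qquad \cD=1+\inp xy^2-|x|^2-|y|^2.
\]
On the caustic $\cD=0$, two stationary points merge at a zero of $v$. This degeneracy is the reason for the multiscale analysis in \cite{JLR26}.

\medskip\noindent
\emph{Damping by the gradient.}
In the plane, passing from $\Pi_\lambda$ to $G_\lambda$ multiplies the amplitude by exactly $\lambda v(t)$, which makes the degeneracy harmless. This identity has a classical meaning. If an orbit of the oscillator with energy $1$ goes from $(y,\eta)$ to $(x,\xi)=(y\cos t+\eta\sin t,\ \eta\cos t-y\sin t)$, then $\inp\xi\eta=v(t)$. So the two velocities are perpendicular on the caustic. This orthogonality appears in \cite{JLR26} in the form $\inp{\partial_x\cD}{\partial_y\cD}=4\inp xy\cD$, where it serves to orient rectangles. Damping an oscillatory integral by a factor that vanishes where the phase degenerates is an old idea; see, for example, \cite{SS85,KPV91}. To our knowledge, the use of $G_\lambda$ to obtain such a factor is new.

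\medskip\noindent
\emph{Return to the eigenfunction.}
On the annulus of scale $\mu$, the gradient of an eigenfunction $u$ has the size of $\sqrt{\lambda\mu}\,u$, so nothing is lost by estimating $\nabla u$. The scalar kernel $G_\lambda$ controls all components of $\nabla u$, since it is the $TT^*$ kernel of $T=\operatorname{div}\Pi_\lambda$ acting on vector fields. We neither need nor prove the asymmetric estimate for $\Pi_\lambda$ itself, which is the intermediate result \cite[Theorem 1.2]{JLR26}.

\subsection*{Organization of the paper}
In Section \ref{sec:reduction} we deduce Theorem \ref{thm:main} from Theorem \ref{thm:kernel}, and in Section \ref{sec:kernel} we prove Theorem \ref{thm:kernel}. Appendix \ref{app}, which is not needed for these theorems, extends the argument to $d\ge3$.

\subsection*{Notation}
We write $X\lesssim Y$ or $X=O(Y)$ when $|X|\le CY$ with $C$ depending only on $d$. The symbol $\|T\|_{p\to q}$ stands for the norm of $T:L^p\to L^q$. In Sections \ref{sec:reduction} and \ref{sec:kernel} we take $d=2$, $q=10/3$ and $q'=10/7$, unless stated otherwise.

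\section{Reduction to the kernel estimate}\label{sec:reduction}

\subsection{Comparison of an eigenfunction with its gradient}
We begin with a standard consequence of elliptic regularity at the scale of one wavelength.

\begin{lem}\label{lem:gradient}
Let $u=\Pi_\lambda u$, $p\in\{2,q\}$ and $k\in\{1,2\}$. Then
\begin{align}
 \label{grad-up}
 (\lambda\mu)^{-\frac12}\|\nabla u\|_{L^p(A_\mu^k)}&\lesssim\|u\|_{L^p(A_\mu^{k+1})},\\
 \label{grad-down}
 \|u\|_{L^p(A_\mu^k)}&\lesssim(\lambda\mu)^{-\frac12}\|\nabla u\|_{L^p(A_\mu^{k+1})}.
\end{align}
\end{lem}

\begin{proof}
Let $r=(\lambda\mu)^{-1/2}$, let $B$ be the unit ball, and fix $x\in A^k_\mu$. Since $|x|,r\le\sqrt\lambda$ and $\lambda\mu^{3/2}\ge64$, we have
\[
 |m(x+rz)-m(x)|\le3r\lambda^{-\frac12}\le\tfrac3{64}\mu,\qquad z\in B.
\]
Hence $x+rB\subset A_\mu^{k+1}$. The function $U(z)=u(x+rz)$ solves $-\Delta U=WU$, where $W(z)=m(x+rz)/\mu$ is a quadratic polynomial with $1/8\le W\le8$ on $B$. Interior elliptic regularity gives
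\[
 |U(0)|+|\nabla U(0)|\lesssim\|U\|_{L^2(B)}.
\]
Next, fix a nonnegative $\varphi\in C_c^\infty(B)$ with integral $1$, and let $U_B$ be the mean of $U$ on $B$. By the equation,
\[
 U_B\int W\varphi=\int\nabla U\cdot\nabla\varphi-\int(U-U_B)W\varphi .
\]
Since $\int W\varphi\ge1/8$, Poincar\'e's inequality gives $|U_B|\lesssim\|\nabla U\|_{L^2(B)}$, and then $\|U\|_{L^2(B)}\lesssim\|\nabla U\|_{L^2(B)}$. By H\"older's inequality we conclude that
\[
 |r\nabla u(x)|^p\lesssim\int_B|u(x+rz)|^p\,dz,\qquad
 |u(x)|^p\lesssim\int_B|r\nabla u(x+rz)|^p\,dz.
\]
Integration over $x\in A_\mu^k$ proves both estimates.
\end{proof}

\subsection{Almost orthogonality between annuli}
Let $\chi_\mu$ be the indicator function of $A^2_\mu$. For a vector field $F=(F_1,F_2)\in L^2(\R^2;\mathbb C^2)$, define
\[
 T_\mu F=(\lambda\mu)^{-\frac12}\chi_\mu\sum_j\partial_j\Pi_\lambda F_j .
\]
By \eqref{grad-up}, \eqref{KT2} and \eqref{KTq},
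\begin{equation}\label{T}
 \|T_\mu\|_{2\to2}\lesssim\mu^{\frac14},\qquad
 \|T_\mu\|_{2\to q}\lesssim\lambda^{-\frac1{10}}.
\end{equation}
Since the $h_\alpha$ are orthonormal, $(\partial_j\Pi_\lambda)(\partial_j\Pi_\lambda)^*$ has the kernel $\partial_{x_j}\partial_{y_j}\Pi_\lambda(x,y)$. Therefore the kernel of $T_\mu T_{\mu'}^*$ is
\begin{equation}\label{TT}
 \lambda^{-1}(\mu\mu')^{-\frac12}\,\chi_\mu(x)\,G_\lambda(x,y)\,\chi_{\mu'}(y).
\end{equation}

\begin{prop}\label{prop:decay}
If $\mu'\le\mu$, then
\[
 \|T_\mu T_{\mu'}^*\|_{q'\to q}\lesssim\lambda^{-\frac15}\Big(\frac{\mu'}\mu\Big)^{\frac1{20}}.
\]
\end{prop}

\begin{proof}[Proof, assuming Theorem \ref{thm:kernel}]
If $\mu'>2^{-9}\mu$, this follows from the second bound in \eqref{T}. If $\mu'\le2^{-9}\mu$, then Theorem \ref{thm:kernel} applies to every $(x,y)\in A_\mu^2\times A_{\mu'}^2$. From \eqref{TT} and the first bound in \eqref{T} we get
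\[
 \|T_\mu T_{\mu'}^*\|_{1\to\infty}\lesssim\lambda^{-\frac12}\mu^{-\frac12}(\mu')^{-\frac14},
 \qquad
 \|T_\mu T_{\mu'}^*\|_{2\to2}\lesssim(\mu\mu')^{\frac14}.
\]
The Riesz--Thorin theorem, with weights $2/5$ and $3/5$, yields
\[
 \|T_\mu T_{\mu'}^*\|_{q'\to q}
 \lesssim\lambda^{-\frac15}\mu^{-\frac15}(\mu')^{-\frac1{10}}(\mu\mu')^{\frac3{20}}
 =\lambda^{-\frac15}\Big(\frac{\mu'}\mu\Big)^{\frac1{20}}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:sum}
Let $f_\mu\in L^{q'}$. We expand the square, apply Proposition \ref{prop:decay}, and use the Cauchy--Schwarz inequality to get
\[
 \Big\|\sum_\mu T_\mu^*f_\mu\Big\|_2^2
 \lesssim\lambda^{-\frac15}\sum_{\mu'\le\mu}\Big(\frac{\mu'}\mu\Big)^{\frac1{20}}\|f_\mu\|_{q'}\|f_{\mu'}\|_{q'}
 \lesssim\lambda^{-\frac15}\sum_\mu\|f_\mu\|_{q'}^2 .
\]
By duality, $\sum_\mu\|T_\mu F\|_q^2\lesssim\lambda^{-1/5}\|F\|_2^2$. Given $u=\Pi_\lambda u$, we apply this to $F=(u,0)$ and $F=(0,u)$. Together with \eqref{grad-down}, it gives
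\[
 \sum_\mu\|u\|_{L^q(A_\mu^1)}^2
 \lesssim\sum_\mu(\lambda\mu)^{-1}\|\nabla u\|_{L^q(A_\mu^2)}^2
 \lesssim\lambda^{-\frac15}\|u\|_2^2 .
\]
Since $q\ge2$, and since \eqref{KTq} takes care of $E$,
\[
 \|u\|_q^2\le\|u\|_{L^q(E)}^2+\sum_\mu\|u\|_{L^q(A_\mu^1)}^2\lesssim\lambda^{-\frac15}\|u\|_2^2 .
\]
Thus Theorem \ref{thm:main} follows from Theorem \ref{thm:kernel}.\qed

\section{Estimate for the gradient kernel}\label{sec:kernel}

\subsection{Representation as a damped oscillatory integral}
We first derive an exact formula for $G_\lambda$. The functions $\cP$ and $v$ are those in \eqref{dP}.

\begin{lem}\label{lem:formula}
If $x\ne\pm y$, then
\[
 G_\lambda(\sqrt\lambda x,\sqrt\lambda y)
 =\frac\lambda{2\pi^2}\lim_{\rho\to0^+}\Im\int_\rho^{\pi-\rho}e^{i\lambda\cP(t)}\frac{v(t)}{\sin t}\,dt .
\]
\end{lem}

\begin{proof}
We use two classical facts, valid in every dimension (see \cite[Section 1.1]{Th93}). The first is the pair of relations
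\[
 (x_j+\partial_j)h_\alpha=\sqrt{2\alpha_j}\,h_{\alpha-e_j},\qquad
 (x_j-\partial_j)h_\alpha=\sqrt{2\alpha_j+2}\,h_{\alpha+e_j}.
\]
Applying them in both variables and summing over $\alpha$ and $j$, we find
\[
 \sum_j(x_j\pm\partial_{x_j})(y_j\pm\partial_{y_j})\Pi_\lambda(x,y)
 =\big(\lambda\pm(d-2)\big)\Pi_{\lambda\mp2}(x,y).
\]
The average of these two identities is the following identity of kernels:
\begin{equation}\label{ladder}
 G_\lambda=\frac{\lambda+d-2}2\,\Pi_{\lambda-2}+\frac{\lambda-d+2}2\,\Pi_{\lambda+2}-\inp xy\,\Pi_\lambda .
\end{equation}
The second fact is Mehler's formula, which we write as
\begin{equation}\label{mehler}
 \sum_{k\in\mathbb Z:\ \lambda+2k\ge d}e^{-ikt}\,\Pi_{\lambda+2k}(\sqrt\lambda x,\sqrt\lambda y)
 =\frac{e^{i\lambda\cP(t)}}{(2\pi i\sin t)^{d/2}},\qquad \Im t<0 .
\end{equation}
The series converges uniformly on horizontal lines.

Now let $d=2$. For $0<\rho<1$, let $\Gamma_\rho$ be the segment $[-\pi/2,3\pi/2]$, indented by semicircles of radius $\rho$ below $0$ and $\pi$. Compute the Fourier coefficients of \eqref{mehler} with $k=0,\pm1$ on the line $\Im t=-1$. By periodicity and Cauchy's theorem, the contour may be moved to $\Gamma_\rho$. Inserting the result in \eqref{ladder}, we obtain
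\begin{equation}\label{contour}
 G_\lambda(\sqrt\lambda x,\sqrt\lambda y)
 =\frac\lambda{4\pi^2i}\int_{\Gamma_\rho}e^{i\lambda\cP(t)}\,\frac{\cos t-\inp xy}{\sin t}\,dt .
\end{equation}

Fix $\lambda,x,y$ and let $\rho\to0$. The function $\cP$ has simple poles at $0$ and $\pi$, with positive residues $|x-y|^2/2$ and $|x+y|^2/2$. On the semicircles $t=\rho e^{-i\theta}$ and $t=\pi+\rho e^{-i\theta}$, $0<\theta<\pi$, the factor $e^{i\lambda\cP}$ therefore stays bounded and tends to zero for each $\theta$. Since $|dt/\sin t|\lesssim d\theta$, their contributions tend to zero. Modulo $2\pi$, the rest of $\Gamma_\rho$ consists of the two intervals $\pm[\rho,\pi-\rho]$. As $\cP$ and $v/\sin t$ are odd, the lemma follows.
\end{proof}

\subsection{Completion of the proof}
By Lemma \ref{lem:formula}, Theorem \ref{thm:kernel} is an immediate consequence of the next estimate. Note that its hypothesis forces $|x|<|y|$, so that $x\neq\pm y$.

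\begin{lem}\label{lem:osc}
Let $a=1-|x|^2$ and $b=1-|y|^2$ satisfy $\lambda^{-2/3}\le b\le a/32$. Then, uniformly over compact intervals $I\subset(0,\pi)$,
\[
 \Big|\int_Ie^{i\lambda\cP(t)}\frac{v(t)}{\sin t}\,dt\Big|\lesssim\lambda^{-\frac12}b^{\frac14}.
\]
\end{lem}

\begin{proof}
Put
\[
 g=v^2-\cD=\cos^2t-2\inp xy\cos t+1-a-b,
\]
so that $\cP'=-g/(2\sin^2t)$ by \eqref{dP}. The Cauchy--Schwarz inequality gives $\cD\le ab$. From this and the formula for $g$ we get
\begin{equation}\label{two}
 v^2\le ab+|g|,\qquad \sin^2t=a+b+g-2v\cos t .
\end{equation}
Set $\ep=\lambda^{-1/2}ab^{1/4}$. Since $b\ge\lambda^{-2/3}$, we have $\ep\le ab$. We split $I$ in two parts according to the size of $g$.

\medskip\noindent
\emph{The part where $|g|\le\ep$.}
Here \eqref{two} gives $|v|\le\sqrt{2ab}\le a/4$, and then
\[
 \sin^2t\ge a+b-ab-\frac a2\ge\frac a2 .
\]
Take $v$ as the variable of integration, with $|dv|=\sin t\,dt$. This part contributes at most
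\[
 \frac2a\int_{|v^2-\cD|\le\ep}|v|\,dv\le\frac{4\ep}a=4\lambda^{-\frac12}b^{\frac14}.
\]

\medskip\noindent
\emph{The part where $|g|>\ep$.}
Here the integrand equals
\[
 \frac{2i}\lambda\,R(t)\,\frac d{dt}e^{i\lambda\cP(t)},\qquad R=\frac{v\sin t}g .
\]
At a given point write $|g|=s\ep$ with $s>1$. By \eqref{two} and $b\le a/32\le 1/32$,
\[
 v^2\le2sab,\qquad \sin^2t\le a+b+sab+2\sqrt{2sab}\le2sa .
\]
Hence $|R|\le2a\sqrt b/\ep=2\lambda^{1/2}b^{1/4}$. Both $g$ and $g^2R'$ are real trigonometric polynomials of degree at most $4$. So $\{t\in I:|g|>\ep\}$ is a union of $O(1)$ disjoint intervals on each of which $R$ is monotone. One integration by parts on each interval bounds this part by
\[
 O\big(\lambda^{-1}\sup|R|\big)=O\big(\lambda^{-\frac12}b^{\frac14}\big).\qedhere
\]
\end{proof}

This proves Theorem \ref{thm:kernel}, and with it Theorem \ref{thm:main}.

\appendix

\section{Higher dimensions}\label{app}

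Let $d\ge3$. We show that the same argument gives the bound
\begin{equation}\label{high}
 \|\Pi_\lambda\|_{2\to q_e}\lesssim\lambda^{-\frac1{2(d+3)}}
\end{equation}
of \cite{JLR24}. The proofs of Lemmas \ref{lem:gradient} and \ref{lem:osc} do not depend on the dimension. The only new point is that the amplitude is more singular at $0$ and $\pi$, so we keep the contour away from these points.

We claim that, for $a,b$ as in Lemma \ref{lem:osc},
\begin{equation}\label{kernel-d}
 |G_\lambda(\sqrt\lambda x,\sqrt\lambda y)|\lesssim\lambda^{\frac12}a^{\frac{2-d}4}b^{\frac14}.
\end{equation}
By \eqref{ladder} and \eqref{mehler}, the formula \eqref{contour} becomes
\[
 G_\lambda(\sqrt\lambda x,\sqrt\lambda y)
 =C_d\int_{\Gamma_\rho}e^{i\lambda\cP}\Big(\frac{\lambda v}{\sin t}-i(d-2)\Big)\omega(t)\,dt,
\]
where $\omega$ is a branch of $(\sin t)^{1-d/2}$ and the integrand is $2\pi$-periodic. Take $\rho=c\sqrt a$ with a small absolute constant $c>0$. On $\Gamma_\rho$, the supremum and the total variation of $\omega$ are $O(a^{(2-d)/4})$.

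Consider the semicircle $t=\rho e^{-i\theta}$, $0\le\theta\le\pi$. Put $\ell=|x-y|$ and $w=1-\cos t$. Then
\[
 \ell\ge\frac{a-b}2\ge\frac a3,\qquad
 0\le1-\inp xy=\frac{a+b+\ell^2}2\le4\ell,\qquad |w|\le\rho^2\le3c^2\ell .
\]
It follows that $v=O(\ell)$ and $g=\ell^2-2(1-\inp xy)w+w^2=\ell^2(1+O(c^2))$. By \eqref{dP},
\[
 \frac d{d\theta}\Im\cP(\rho e^{-i\theta})=\frac{\ell^2}{2\rho}\big(\cos\theta+O(c^2)\big).
\]
The phase is real at both ends of the semicircle. Integrating from the nearer end, we get $\Im\cP\ge\ell^2\sin\theta/(4\rho)$ if $c$ is small. Hence, on this semicircle,
\[
 \int\Big|e^{i\lambda\cP}\frac v{\sin t}\Big|\,|dt|
 \lesssim\ell\int_0^\pi e^{-\lambda\ell^2\sin\theta/(4\rho)}\,d\theta
 \lesssim\frac\rho{\lambda\ell}\lesssim\lambda^{-1}a^{-\frac12}\le\lambda^{-\frac12}b^{\frac14}.
\]
The semicircle at $\pi$ is treated in the same way, because $\cP(x,y,t+\pi)=\cP(x,-y,t)+\pi/2$.

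Thus the term $\lambda v/\sin t$ contributes $O(\lambda^{1/2}a^{(2-d)/4}b^{1/4})$ on the semicircles. On the intervals $\pm[\rho,\pi-\rho]$ the same bound follows from Lemma \ref{lem:osc}, its complex conjugate, and an integration by parts to remove $\omega$. Finally, $|e^{i\lambda\cP}|\le1$ on $\Gamma_\rho$, so the term $i(d-2)$ contributes $O(a^{(2-d)/4})$. Since $\lambda^{1/2}b^{1/4}\ge1$, this proves \eqref{kernel-d}.

Now let $T_\mu$ act on $L^2(\R^d;\mathbb C^d)$. The bounds \eqref{T} hold with $q_e$ in place of $q$ and $\lambda^{-1/(2(d+3))}$ in place of $\lambda^{-1/10}$. For $\mu'\le2^{-9}\mu$, \eqref{TT} and \eqref{kernel-d} give $\|T_\mu T_{\mu'}^*\|_{1\to\infty}\lesssim\lambda^{-1/2}\mu^{-d/4}(\mu')^{-1/4}$. Interpolating as in Proposition \ref{prop:decay}, with weights $\frac2{d+3}$ and $\frac{d+1}{d+3}$, we obtain
\[
 \|T_\mu T_{\mu'}^*\|_{q_e'\to q_e}\lesssim\lambda^{-\frac1{d+3}}\Big(\frac{\mu'}\mu\Big)^{\frac{d-1}{4(d+3)}},\qquad\mu'\le\mu .
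\]
The summation in Section \ref{sec:sum} then gives \eqref{high}.

\end{document}
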